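\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\silh}{\operatorname{silh}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}

\title{A Short Proof of the Glisse--Lazard Bound\\
on the Average Size of Silhouettes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seen from a random direction, a polyhedron with $n$ faces that closely follows
a fixed surface has $O(\sqrt n)$ silhouette edges on average. Glisse and Lazard
proved this without assuming that the surface is convex or smooth. We give a
short proof of their theorem, under the same hypotheses and with smaller
constants. The intermediate value theorem replaces their homotopy argument, and
an identity between absolute values replaces their construction and analysis of
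a set of good viewing directions.
\end{abstract}

\section{Introduction}

An edge of a polyhedron is on the silhouette when one of its two faces is turned
towards the viewer and the other is turned away. Many rendering algorithms work
on these edges (see the survey of Isenberg et al.~\cite{IFHSS}), so it is useful
to know how many there are. In the experiments of Kettner and Welzl~\cite{KW}
and of McGuire~\cite{M}, they form a small fraction of all the edges.

The first theoretical explanations were for convex polyhedra. Kettner and
Welzl~\cite{KW} obtained a square-root bound for approximations of a sphere, and
Alt, Glisse and Goaoc~\cite{AGG} treated more general polytopes. Glisse and
Lazard~\cite{GL} removed the convexity assumption. They proved that a polyhedron
with $n$ faces which approximates a fixed surface, in a sense recalled below,
has a silhouette of expected size $O(\sqrt n)$.

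Their proof is the only one we know of; we refer throughout to its arXiv
version. It charges each edge $e$ to the silhouette of the piece of surface that
corresponds to the two faces at $e$. They first construct a set of directions
that stay away from $e$ and from the planes of both faces. For each of these
directions they sweep a line across the piece of surface. A study of distances
between lines and edges in space, supported by two trigonometric lemmas, shows
that the line avoids the boundary of the piece. A homotopy argument shows that
the line does hit the piece. The first contact is then a tangency.

In this paper we keep their charging scheme, as well as their idea of finding an
extreme tangent line over each point of the middle part of $e$. We replace the
rest by two observations.
\begin{itemize}
\item The tangent can be found in the image plane. The curve that corresponds to
$e$ crosses each perpendicular to the middle part of the projected edge, by the
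intermediate value theorem. The outermost point of the projected piece on that
perpendicular does not come from the boundary, by the triangle inequality.
\item No directions have to be discarded. The resulting estimate holds for all
directions and is linear in a quantity whose mean can be written down at once.
\end{itemize}
The constants $15$ and $24$ of~\cite{GL} become $12$ and $3\pi$. No result
of~\cite{GL} is used.

Section~\ref{sec:def} recalls the definitions, Section~\ref{sec:main} contains
the statements and proofs, and Section~\ref{sec:concl} concludes.

\section{Definitions}
\label{sec:def}

We use the definitions of~\cite{GL}. In particular, objects are transparent, so
hidden parts of a silhouette are counted. A viewpoint at infinity is a unit
vector $d$, and averages over such viewpoints refer to the uniform distribution
on the sphere. We write $p$ for the orthogonal projection onto the \emph{image
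plane} $d^\perp$.

\subsection{Polyhedra}

Let $e$ be an edge, and let $\nu_1,\nu_2$ be the consistently oriented unit
normals of its two faces. The angle $\theta_e\in[0,\pi]$ between $\nu_1$ and
$\nu_2$ is the \emph{exterior dihedral angle} of $e$. The edge is on the
\emph{silhouette} from $d$ if $d\cdot\nu_1$ and $d\cdot\nu_2$ have opposite
signs. Equivalently, the two faces project to the same side of the line through
$p(e)$. For a viewpoint $V$ at finite distance, $d$ is replaced by a vector from
a point of $e$ to $V$. Viewpoints in the plane of a face have measure zero and
are ignored. The \emph{complexity} of the silhouette is the number of its edges.

\subsection{General surfaces}

Let $S\subset\mathbb R^3$ be a compact 2-manifold without boundary, and let
$\OO$ and $\OO'$ be the closures of the two regions into which it divides space.
Let $R$ be a line parallel to $d$. A connected component of $R\cap S$ is
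\emph{non-crossing} if it lies in an open segment of $R$ that is contained in
$\OO$ or contained in $\OO'$. The \emph{silhouette} of $S$ from $d$ has one
point for each non-crossing component of each such line, namely its end nearest
to the viewpoint.

The \emph{length} of a part of the silhouette is the length (one-dimensional
Hausdorff measure) of its image under $p$, counted with multiplicity. For
$U\subset S$, we write $\silh(U)$ for the average over $d$ of the length of the
part of the silhouette that lies in $U$.

\section{Main results}
\label{sec:main}

Let $S$ be as above, with $\silh(S)<\infty$, and fix $\alpha,\beta>0$. Consider
a polyhedron $P_n$ with $n$ triangular faces and a homeomorphism
$f\colon P_n\to S$ satisfying two hypotheses.
\begin{enumerate}
\item Every edge $e$ of $P_n$ has length $l_e\ge\alpha/\sqrt n$.
\item Every $x\in P_n$ satisfies $|f(x)-x|<\beta\,h(x)/\sqrt n$, where $h(x)$ is
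the least of the heights of the faces containing $x$.
\end{enumerate}

\begin{theorem}
\label{th:main}
For every $n$, the silhouette of $P_n$ from a random viewpoint at infinity has
expected complexity at most
\[
\Bigl(12\,\beta+\frac{3\pi}{\alpha}\,\silh(S)\Bigr)\sqrt n .
\]
\end{theorem}

This implies the bound $\bigl(15\beta+\frac{24}{\alpha}\silh(S)\bigr)\sqrt n$ of
\cite[Theorem~1]{GL}. We also recover \cite[Theorem~2]{GL}.

\begin{theorem}
\label{th:general}
Allow $S$ to have a boundary of finite length, still with $\silh(S)<\infty$, and
let $P_n$ be a mesh of $n$ triangles satisfying Hypotheses~1 and~2. For a
viewpoint drawn uniformly from a fixed ball, the expected complexity of the
silhouette of $P_n$ is $O(\sqrt n)$.
\end{theorem}

After a comment on the hypotheses, we prove Theorem~\ref{th:main} in
Section~\ref{sec:proof} and Theorem~\ref{th:general} in Section~\ref{sec:gen}.
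From now on, $\eps=\beta/\sqrt n$.

\subsection{Meaning of the hypotheses}

Hypothesis~2 says that $f$ moves the points of each face by less than $\eps$
times the smallest height of that face. In the image plane this error is still
small compared with the face, unless the face is seen at a grazing angle of
order $\eps$. On average $O(\eps n)$ faces are seen in this way, which explains
the first term of the bound. At the other silhouette edges, $S$ has to fold over
where $P_n$ does, which explains the second term. Hypothesis~1 serves only to
turn a length into a number of edges.

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Let $e$ be an edge, with (closed) faces $T_1,T_2$ and normals $\nu_1,\nu_2$.
Remove from $T_1\cup T_2$ the four sides other than $e$, and let $U_e$ be the
image under $f$ of what remains. The set $U_e$ is open in $S$, and its closure
is $f(T_1\cup T_2)$. Let $L_e(d)$ be the length of the part of the silhouette of
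$S$ that lies in $U_e$, so that the mean of $L_e$ is $\silh(U_e)$.

Let $A_e$ be the set of directions from which $e$ is on the silhouette. It
consists of two lunes of angle $\theta_e$, so its probability is $\theta_e/\pi$,
as is well known (see~\cite{M}). Our main lemma is a sharper form of the main
lemma of~\cite{GL}.

\begin{lemma}
\label{lem:main}
Every edge $e$ satisfies
$\displaystyle\ \frac{\theta_e}{\pi}\le 8\eps+\frac{\pi}{l_e}\,\silh(U_e)$.
\end{lemma}

Theorem~\ref{th:main} follows by summation. There are $3n/2$ edges, and each
point of $S$ lies in at most three of the sets $U_e$. By Hypothesis~1, the
expected complexity is therefore
\begin{equation}
\label{eq:sum}
\sum_e\frac{\theta_e}{\pi}
\le\frac{3n}{2}\cdot 8\eps+\frac{\pi\sqrt n}{\alpha}\cdot 3\silh(S)
=\Bigl(12\,\beta+\frac{3\pi}{\alpha}\,\silh(S)\Bigr)\sqrt n .
\end{equation}

We need one fact about the projection:
\begin{equation}
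\label{eq:proj}
|p(v)|\,|w|\ \ge\ |v|\,|d\cdot w|\qquad\text{whenever } v\perp w .
\end{equation}
Indeed, for orthogonal unit vectors, $|p(v)|^2=1-(d\cdot v)^2\ge(d\cdot w)^2$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We may assume $\theta_e>0$. Put $s=\min(|d\cdot\nu_1|,|d\cdot\nu_2|)$ if
$d\in A_e$, and $s=0$ otherwise. For every $d$ we then have
\[
2s=|d\cdot\nu_1|+|d\cdot\nu_2|-|d\cdot(\nu_1+\nu_2)| .
\]
The mean of $|d\cdot w|$ is $|w|/2$ for any vector $w$, since each coordinate of
$d$ is uniform in $[-1,1]$ (Archimedes). So the mean of $2s$ is
$1-\cos(\theta_e/2)=2\sin^2(\theta_e/4)$. This is at least $\theta_e^2/\pi^2$,
by concavity of the sine on $[0,\pi/4]$.

Now let $d\in A_e$. The vector $w=\nu_1-\nu_2$ is orthogonal to $e$, and
satisfies $|w|\le\theta_e$ and $|d\cdot w|\ge 2s$. By~\eqref{eq:proj}, the
projected edge has length $|p(e)|\ge 2s\,l_e/\theta_e$. Lemma~\ref{lem:fold}
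below shows that $L_e(d)\ge(1-4\eps/s)\,|p(e)|$ when $s>4\eps$. Hence
\begin{equation}
\label{eq:point}
2s\ \le\ 8\eps+\frac{\theta_e}{l_e}\,L_e(d),
\end{equation}
and this is trivially true when $s\le4\eps$ as well. Integrating over $A_e$,
outside which $s$ vanishes, gives\footnote{As in~\cite{GL}, the averages
$\silh(U_e)$ are taken to be well defined. Only the existence of $\silh(S)$ is
really needed. The highest points constructed in Lemma~\ref{lem:fold} form a
Borel set, being the graph of an upper semicontinuous function, and in all
averages $L_e(d)$ can be replaced by its continuous lower bound
$l_e\max(0,2s-8\eps)/\theta_e$.}
\[
\frac{\theta_e^2}{\pi^2}\ \le\
8\eps\,\frac{\theta_e}{\pi}+\frac{\theta_e}{l_e}\,\silh(U_e).
\]
It remains to divide by $\theta_e/\pi$.
\end{proof}

We now prove the geometric estimate used above.

\begin{lemma}
\label{lem:fold}
If $d\in A_e$ and $s=\min(|d\cdot\nu_1|,|d\cdot\nu_2|)>4\eps$, then
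$L_e(d)\ge(1-4\eps/s)\,|p(e)|$.
\end{lemma}

\begin{proof}
Let $h_i$ be the smallest height of $T_i$, and let $g=p\circ f$. By
Hypothesis~2,
\begin{equation}
\label{eq:near}
|g(x)-p(x)|<\eps h_i\qquad\text{for } x\in T_i .
\end{equation}
Put $t=2\eps/s<1/2$, and let $m$ be a point of $e$ at distance at least
$t\,l_e$ from both endpoints. By similar triangles, $m$ is at distance at least
$t\,h_i$ from the two other sides of $T_i$. So~\eqref{eq:proj}, with $v=x-m$ and
$w=\nu_i$, gives
\begin{equation}
\label{eq:far}
|p(x)-p(m)|\ge s\,t\,h_i=2\eps h_i
\qquad\text{for $x$ on a side of $T_i$ other than $e$.}
\end{equation}

Take $p(m)$ as the origin of the image plane, with $p(e)$ horizontal and both
projected faces in the lower half-plane. The endpoints of $e$
satisfy~\eqref{eq:near} and~\eqref{eq:far}, so the two ends of the curve $g(e)$
lie on opposite sides of the vertical axis. By the intermediate value theorem,
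$g(y)$ lies on this axis for some $y\in e$. Let $q$ be the highest point of the
compact set $g(T_1\cup T_2)$ on the vertical axis.

Consider any $i$ and any $z\in T_i$ with $g(z)=q$. By~\eqref{eq:near} at $z$,
the ordinate of $q$ is less than $\eps h_i$. It is also at least the ordinate of
$g(y)$, which exceeds $-\eps h_i$ by~\eqref{eq:near} at $y\in e\subset T_i$.
Thus $|q|<\eps h_i$, and
\[
|p(z)|\le|p(z)-g(z)|+|q|<2\eps h_i .
\]
By~\eqref{eq:far}, $z$ is on no side of $T_i$ other than $e$, so $f(z)\in U_e$.

The line $p^{-1}(q)$ therefore meets $U_e$ but not its boundary. The parallel
lines through the points of the vertical axis above $q$ miss $U_e$. So
$p^{-1}(q)$ contains a silhouette point of $S$ in $U_e$
(Lemma~\ref{lem:tangent} below).

As $m$ varies, $p(m)$ covers a horizontal segment of length $(1-2t)\,|p(e)|$. We
have shown that every vertical line through this segment meets the projection of
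the part of the silhouette in $U_e$. That projection is thus at least as long as
the segment.
\end{proof}

Finally, as $S$ need not be smooth, we check that an extreme line is tangent in
the sense of Section~\ref{sec:def}.

\begin{lemma}
\label{lem:tangent}
Let $U$ be open in $S$, and let $R$ be a line parallel to $d$ that meets $U$ but
not $\overline U\setminus U$. If $R$ is a limit of parallel lines that miss $U$,
then $R\cap U$ contains a point of the silhouette of $S$.
\end{lemma}

\begin{proof}
The set $R\cap U$ is open and closed in $R\cap S$, so it contains a component
$I$ of $R\cap S$. Extend $I$ slightly at both ends to an open segment $u$ at
positive distance from the compact set $S\setminus U$. By assumption, $u$ is a
limit of translates of itself that miss $U$. Eventually they miss all of $S$,
and then each lies in $\OO$ or in $\OO'$. One of these two closed sets contains
infinitely many of the translates, and hence contains $u$. So $I$ is
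non-crossing.
\end{proof}

\subsection{Generalizations}
\label{sec:gen}

We deduce Theorem~\ref{th:general} by the two reductions used in~\cite{GL}. If
$\eps>1/4$, the mesh has at most $3n\le12\beta\sqrt n$ edges and we are done.
Assume $\eps\le1/4$. The smallest height of a triangle is at most the length of
any side, so Hypothesis~2 gives, for each edge $e=ab$,
\begin{equation}
\label{eq:ends}
|f(a)-a|<\frac{l_e}{4},\qquad |f(b)-b|<\frac{l_e}{4},\qquad
|f(a)-f(b)|>\frac{l_e}{2}.
\end{equation}

\paragraph{Point of view at finite distance.}
Let the viewpoint be uniform in a ball $B$. By~\eqref{eq:ends}, every edge is
shorter than $2\diam S$ and every vertex is within $\frac12\diam S$ of $S$.
Hence there is a radius $\rho$, depending only on $S$ and $B$, such that the
ball of radius $\rho$ about any vertex contains $B$. If $e$ has two faces, the
viewpoints from which it is on the silhouette form a double wedge of angle
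$\theta_e$. This wedge fills a fraction $\theta_e/\pi$ of the ball of radius
$\rho$ about an endpoint of $e$. So $e$ is on the silhouette with probability at
most
\[
\frac{4\pi\rho^3}{3\operatorname{vol}B}\cdot\frac{\theta_e}{\pi},
\]
and these probabilities sum to $O(\sqrt n)$ by~\eqref{eq:sum}. The same argument
applies to any bounded region $B$ of positive volume.

\paragraph{Surfaces with boundary.}
As in~\cite{GL}, the boundaries of $S$ and $P_n$ always count as part of their
silhouettes. Away from the boundary, non-crossing refers to the two local sides
of $S$. The proof of Lemma~\ref{lem:tangent} takes place in an arbitrarily small
neighborhood of $I$, so it is unaffected. Thus Lemma~\ref{lem:main} holds for
the edges with two faces. There are at most $3n/2$ of them, so~\eqref{eq:sum}
and the previous paragraph apply to these edges. The remaining edges are mapped
by $f$ to arcs of the boundary $\partial S$ with disjoint interiors.
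By~\eqref{eq:ends} and Hypothesis~1, each arc has length at least
$\alpha/(2\sqrt n)$. There are therefore at most
$2\operatorname{length}(\partial S)\sqrt n/\alpha$ such edges, and
Theorem~\ref{th:general} follows. \qed

\section{Conclusion}
\label{sec:concl}

The theorem of Glisse and Lazard comes down to inequality~\eqref{eq:point},
which concerns one edge and one direction and is read off in the image plane.
Averaging it over directions and summing over edges gives the bound. We do not
claim that the constants $12$ and $3\pi$ are optimal, and it would be
interesting to determine the best ones.

\end{document}
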